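\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Failure of the Jerison--Kenig theorem]{Failure of the Jerison--Kenig theorem for the $p$-Laplacian in the whole singular range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
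For every $1<p<2$ and $n\ge3$ we construct a chord-arc domain in $\R^n$ and two positive $p$-harmonic functions, vanishing on its boundary, whose ratio has no limit at a boundary point. The theorem of Jerison and Kenig on the continuity of ratios in NTA-domains therefore fails for all exponents below $2$, although the boundary Harnack inequality holds. In the same domain the Green function with pole at infinity is not unique, and the strong comparison principle fails at the boundary.
\end{abstract}
\maketitle

\section{Introduction}

We consider positive solutions of the $p$-Laplace equation
\begin{equation}\label{plap}
\Delta_pu:=\dv(|\nabla u|^{p-2}\nabla u)=0
\end{equation}
which vanish on a part of the boundary of a domain $\Omega\subset\R^n$. For $p=2$ their behavior is described by a theorem of Jerison and Kenig \cite{JK}. Let $\Omega$ be an NTA-domain, let $x_0\in\partial\Omega$, and let $u,v$ be positive harmonic functions in $\Omega\cap B(x_0,R)$ which vanish continuously on $\partial\Omega\cap B(x_0,R)$. Then in $\Omega\cap B(x_0,R/C)$
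\begin{enumerate}[label=(\Roman*)]
\item\label{I} the boundary Harnack inequality $\sup u/v\le C\inf u/v$ holds;
\item\label{II} the ratio $u/v$ is H\"older continuous up to the boundary.
\end{enumerate}
The second statement is the one needed for the uniqueness of kernel functions and for the regularity of free boundaries. It is deduced from the first by applying it to the differences $u-cv$. This argument also works in uniform domains \cite{Aik}, and for nonlinear equations in which differences of solutions obey uniformly elliptic estimates \cite{Ha1}.

No such estimates are available for \eqref{plap}. In $C^{1,1}$-domains \ref{I} can be proved with barriers \cite{AKSZ}, and Avelin and Julin \cite{AJ} carried this method over to non-homogeneous equations $F(D^2u,Du,x)=0$, for which they also obtained the Carleson estimate in Lipschitz domains. Lewis and Nystr\"om proved both \ref{I} and \ref{II} for \eqref{plap} and all $1<p<\infty$ in Lipschitz domains \cite{LN1,LN3}, and in certain domains which are well approximated by hyperplanes or Lipschitz graphs \cite{LN2}. Recently Hara \cite{Ha2} proved \ref{I} in every uniform domain. He also showed that \ref{II} can fail in a wider class of weighted monotone operators. For the $p$-Laplacian itself, these results leave open whether \ref{II} holds in NTA-domains.

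Our main result gives a negative answer for every $p<2$.

\begin{theorem}\label{main}
Let $1<p<2$ and $n\ge3$. There exist an unbounded chord-arc domain $\Omega\subset\R^n$ whose boundary contains the $x_3$-axis, a number $b>1$, and positive $p$-harmonic functions $v\le u$ in $\Omega$ which vanish continuously on $\partial\Omega$, such that
\[
\lim_{\Omega\ni x\to te_3}\frac{u(x)}{v(x)}=\begin{cases}1&\text{for all }t<0,\\ b&\text{for all }t>0.\end{cases}
\]
Moreover, $u/v$ has no non-tangential limit at the origin.
\end{theorem}

A chord-arc domain is an NTA-domain with Ahlfors regular boundary. The endpoint $p=2$ cannot be included, by \cite{JK}, and the domain cannot be Lipschitz, by \cite{LN3}. The ratio in Theorem \ref{main} is bounded, by \cite{Ha2}. We make no claim about $p>2$ or $n=2$.

Let us explain the mechanism. The difference of two nearby solutions satisfies a linear equation with conductivity comparable to $|\nabla u|^{p-2}$. Suppose that $|\nabla u|\approx r^k$ at distance $r$ from a curve in $\R^3$. If $k(2-p)>2$, the conductivity is not integrable across the curve, which then acts as a perfect conductor. We call such a curve a \emph{wire}. If a wire runs to infinity inside a tube which widens fast enough, then a perturbation of finite energy almost vanishes on it. In our domain infinitely many wires accumulate on each half of the $x_3$-axis. They shield the two half-axes from each other, and so the ratio can be given a different value on each of them.

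As $p\to2$ the order $k$ has to tend to infinity, and so does the accuracy with which the wires must be built. The proof has three main parts.
\begin{enumerate}[label=(\arabic*)]
\item We construct a self-similar planar solution all of whose critical points have high order. The order is raised by a surgery on the hodograph surface.
\item We turn the critical points into widening wires by an asymptotic expansion of high order. This gives an exact solution of $\Delta_pW=VW^{p-1}$ in a domain of $\R^3$, where $V\ge0$ is very small near the axis.
\item We construct barriers around $W$, using an energy estimate near the wires, and then replace the potential $V$ by small holes.
\end{enumerate}
The classical tools are the hodograph method of Aronsson \cite{Aro} and Iwaniec and Manfredi \cite{IM}, elliptic theory on cylindrical ends \cite{Kon,LM}, and the homogenization of perforated domains \cite{CM,DD,AB}.

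\subsection{Consequences}
Localizing the example gives the following.

\begin{corollary}\label{bounded}
Let $1<p<2$ and $n\ge3$. There are a bounded chord-arc domain in $\R^n$, a boundary point $x_0$, and two positive $p$-harmonic functions which vanish continuously on the boundary near $x_0$, whose ratio has no limit at $x_0$.
\end{corollary}

In an unbounded NTA-domain a positive harmonic function with zero boundary values is unique up to a constant factor \cite{KT}. It is called the Green function, or Martin function, with pole at infinity. The functions in Theorem \ref{main} are not proportional, so we obtain the next statement.

\begin{corollary}
For $1<p<2$ and $n\ge3$ the $p$-harmonic Green function with pole at infinity of a chord-arc domain need not be unique up to a constant factor.
\end{corollary}

For interior poles, non-uniqueness is known in certain metric spaces \cite{BBEZ}. Our construction does not apply to poles at finite boundary points.

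Finally, Theorem \ref{main} shows which step of the linear argument breaks down. We have $u\ge v$ and $u\not\equiv v$, and yet $u-v=o(v)$ at every point of a boundary ray. Thus there is no strong comparison principle at the boundary.

\subsection{Organization of the paper}
Section \ref{secprel} contains notation and known results. The planar solution is constructed in Section \ref{secplane}, and the function $W$ in Section \ref{secW}. The barriers and the estimate on the wires are in Section \ref{secbar}. In Section \ref{secproof} we prove Theorem \ref{main} and Corollary \ref{bounded}.

\section{Preliminaries}\label{secprel}

From now on $1<p<2$ is fixed. The letters $c,C$ denote positive constants which may change from line to line, and $\chi$ denotes various cut-off functions.

\begin{definition}
A domain $\Omega\subset\R^n$ is an \emph{NTA-domain} if the following hold.
\begin{enumerate}[label=(\roman*)]
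\item For $x\in\partial\Omega$ and $0<r<\operatorname{diam}\Omega$, both $B(x,r)\cap\Omega$ and $B(x,r)\setminus\overline\Omega$ contain a ball of radius $cr$.
\item If $x_1,x_2\in\Omega$, $d(x_i,\partial\Omega)\ge r$ and $|x_1-x_2|\le Kr$, then $x_1$ and $x_2$ are joined by a chain of at most $C(K)$ balls whose doubles lie in $\Omega$.
\end{enumerate}
It is a \emph{chord-arc domain} if in addition $\mathcal H^{n-1}(\partial\Omega\cap B(x,r))\approx r^{n-1}$ for $x,r$ as in (i).
\end{definition}

We use without comment the basic theory of \eqref{plap}, see \cite{HKM,Lie}. The comparison principle and the regularity theory also hold for non-negative solutions of $\Delta_pv=Vv^{p-1}$ with continuous $V\ge0$. If $|\Delta_pv|\le F$ in a ball $B_R$, then
\begin{equation}\label{locbd}
\sup_{B_{R/2}}|v|\le \frac{C}{|B_R|}\int_{B_R}|v|\,dx+C(R^pF)^{1/(p-1)}.
\end{equation}

\subsection{Linearization}
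Let $A(\xi)=|\xi|^{p-2}\xi$. Then $DA(\xi)=|\xi|^{p-2}a(\xi)$, where $a$ is homogeneous of degree zero and $(p-1)I\le a\le I$. We write $L_w\varphi=\dv(DA(\nabla w)\nabla\varphi)$. For multiplicative perturbations we use
\begin{equation}\label{Qnl}
\begin{split}
\cQ_w(f)&:=e^{-(p-1)f}\Delta_p(we^f)-\Delta_pw\\
&=DA(\nabla w+w\nabla f):\big(D^2w+2\nabla w\otimes\nabla f+wD^2f+w\nabla f\otimes\nabla f\big)-\Delta_pw.
\end{split}
\end{equation}
The linear part of $\cQ_w$ is
\[
Q_wf=\dv\big(wDA(\nabla w)\nabla f\big)+(p-1)A(\nabla w)\cdot\nabla f .
\]
It is elliptic where $w>0$ and $\nabla w\ne0$, and
\begin{equation}\label{Qbdry}
Q_wf=2(p-1)A(\nabla w)\cdot\nabla f\qquad\text{where }w=0.
\end{equation}
If $\Delta_pw=0$, then $Q_wf=L_w(wf)$ and $Q_ww=2(p-1)|\nabla w|^p$. The inequality $Q_wf<0$ is preserved when one takes a regularized minimum of two functions.

\subsection{The hodograph method}
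We recall some facts from \cite{BI,Aro,IM}. Let $U(y)$ be $p$-harmonic and not affine in a planar domain, and let $g=\nabla U$. The map $\bar g$ is quasiregular. Hence the zeros of $g$ and the branch points of $g$ are isolated. We call these points \emph{special}. At all other points $\det D^2U\neq0$. The Legendre transform $\varphi=y\cdot g-U$, as a function of $g=e^{t+i\vartheta}$, satisfies $\nabla_g\varphi=y$ and
\begin{equation}\label{hodo}
\varphi_{tt}+(p-2)\varphi_t+(p-1)\varphi_{\vartheta\vartheta}=0 .
\end{equation}
Conversely, if $\varphi$ solves \eqref{hodo}, then $Y=\nabla_g\varphi$ is a quasiregular function of $\bar g$. Where $Y$ is injective, $Y\cdot g-\varphi=\varphi_t-\varphi$ is a $p$-harmonic function of $Y$ with gradient $g$.

The separated solutions of \eqref{hodo} are $e^{\gamma t}\cos j\vartheta$ and $e^{\gamma t}\sin j\vartheta$, where
\[
\gamma=\gamma_\pm(j)=\tfrac{2-p}2\pm\sqrt{\tfrac{(2-p)^2}4+(p-1)j^2}.
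\]
Note that $\gamma_-(0)=0$, $\gamma_+(0)=2-p$ and $\gamma_+(1)=1$. For $\varphi=e^{\gamma t}\cos j\vartheta$ we have
\begin{equation}\label{Ymode}
Y=e^{(\gamma-1)t+i\vartheta}(\gamma\cos j\vartheta-ij\sin j\vartheta).
\end{equation}

Let $y_0$ be a critical point of \emph{order} $m$, which means that $g$ is $m$-to-one near $y_0$. Then $\vartheta$ is defined modulo $2\pi m$, and
\begin{equation}\label{series}
\varphi=-U(y_0)+y_0\cdot g+\sum_{j\in\mathbb Z/m,\ j\ge j_0}e^{\gamma_+(j)t}(a_j\cos j\vartheta+b_j\sin j\vartheta),\qquad j_0=1+\frac1m,
\end{equation}
with $(a_{j_0},b_{j_0})\ne0$. Put $r=|y-y_0|$, and write $f\in\cO^\sigma$ if $|D^if|\le C_ir^{\sigma-i}$ near $y_0$ for all $i\ge0$. Inverting \eqref{series} gives, for some $\alpha_0\in(0,1)$,
\begin{equation}\label{expansion}
U-U(y_0)-H(\cdot-y_0)\in\cO^{k+1+\alpha_0},\qquad k=\frac1{\gamma_+(j_0)-1}.
\end{equation}
Here $H$ is $p$-harmonic and homogeneous of degree $k+1$, and $\nabla H$ and $\det D^2H$ do not vanish outside the origin. We call $k$ the \emph{exponent} of $y_0$. It tends to infinity with $m$.

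In the variable $g$ the operator $L_U$ is a positive multiple of the operator in \eqref{hodo}. Indeed, the principal parts are proportional, and both operators annihilate $1,g_1,g_2$. Consequently (compare \cite{Ale})
\begin{equation}\label{power}
L_U|\nabla U|^\sigma=\sigma(\sigma+p-2)|\nabla U|^\sigma\,DA(\nabla U)\nabla t\cdot\nabla t,\qquad t=\log|\nabla U|.
\end{equation}
Moreover $\nabla t\neq0$ outside the special points, and $|\nabla t|\approx1/r$ near a critical point.

\subsection{Three auxiliary results}

\begin{lemma}\label{onto}
Let $X$ be a compact connected surface with non-empty boundary, from which finitely many interior points have been deleted. Identify the ends with half-cylinders. Let $P$ be a second order elliptic operator with smooth real coefficients which on each end converge exponentially, with all derivatives, to those of a translation invariant elliptic operator. Prescribe an exponential weight on each end. If the exponents avoid a discrete set, then $P$ maps the weighted space $H^2(X)$ onto the weighted space $L^2(X)$.
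\end{lemma}

\begin{proof}
The Dirichlet problem is Fredholm \cite{Kon,LM}, so the range of $P$ is closed. Let $\psi$ annihilate the range, and extend $X$ and $P$ slightly across $\partial X$. Since no boundary condition is imposed, the zero extension of $\psi$ solves $P^*\psi=0$. By unique continuation $\psi=0$.
\end{proof}

The next lemma is a familiar device from the construction of subharmonic exhaustion functions, see \cite{Dem}.

\begin{lemma}\label{finger}
Let $P$ be a second order elliptic operator with continuous coefficients on a connected manifold $X$, and let $O\subset X$ be open and non-empty. Suppose that $f_0\in C^2(X)$ and that $Pf_0>0$ outside the union of $O$ and a compact set. Then there is $0\le f\in C_c^\infty(X)$ with $P(f_0+f)>0$ in $X\setminus O$.
\end{lemma}

\begin{proof}
Every point of $X$ is interior to an embedded closed ball $\{|\xi|\le1\}$ whose center lies in $O$. For large $K$ the function $\psi=\exp(-K/(1-|\xi|^2))$ satisfies $P\psi>0$ in $\{|\xi|<1\}\setminus O$. Extend it by zero. Cover the compact set by finitely many such balls, and let $f$ be a large multiple of the sum of these functions.
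\end{proof}

\begin{lemma}\label{homog}
Let $G\subset\R^3$ be open and $0\le V\in C_c(G)$. There are sets $F_j\subset\supp V$, each a finite union of disjoint closed balls, with the following property. If $v_j\ge0$ are uniformly bounded, continuous in $G$, zero on $F_j$ and $p$-harmonic in $G\setminus F_j$, then a subsequence converges weakly in $W^{1,p}_{\rm loc}(G)$ to a solution of $\Delta_pv=Vv^{p-1}$.
\end{lemma}

This is the nonlinear form of the theorem of Cioranescu and Murat \cite{CM}. It expresses the $\Gamma$-convergence of $\int|\nabla v|^p$, under the constraint $v=0$ on $F_j$, to $\int|\nabla v|^p+V|v|^p$. For constant $V$ see \cite{AB}. By localization it holds when $V$ is constant on each of finitely many disjoint cubes and zero elsewhere. The general case follows by a diagonal argument, since the convergence is metrizable \cite{DD}.

\section{A planar solution with degenerate critical points}\label{secplane}

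In this section closures and boundaries are taken in $\R^2\setminus\{0\}$. Given $\kappa>1$, we say that $f$ has \emph{degree} $\mu$ if $f(\kappa y)=\kappa^\mu f(y)$.

\begin{definition}
A \emph{profile} consists of a domain $D=\kappa D\subset\R^2\setminus\{0\}$ with non-empty smooth boundary and a function $U$ of degree $\mu>0$. We require that $U$ is $p$-harmonic in a neighborhood of $\overline D$, that $U>0$ in $D$, and that $U=0$ and $\nabla U\ne0$ on $\partial D$.

A \emph{barrier} for the profile is a function $h$ of some degree $N>0$ with the following properties. Outside the critical points of $U$ it is smooth and positive on $\overline D$ and satisfies $Q_Uh<0$. Near each critical point it is a constant multiple of
\[
h_U:=|\nabla U|^{(2-p)/2}/U.
\]
\end{definition}

Up to dilation by $\kappa$, a profile has finitely many critical points. By \eqref{power} we have $Q_Uh_U<0$ in $D$ outside the special points.

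\begin{theorem}\label{profile}
For any $k_0,N_0,c_0>0$ there is a profile of degree $\mu$ with a barrier of degree $N$, such that $N\ge N_0$, $\mu\ge c_0N$, and every critical point has exponent $k\ge k_0$.
\end{theorem}

The theorem follows from Lemma \ref{base} and finitely many applications of Lemma \ref{raise}. In both proofs we transfer a barrier from one solution to another as follows.

\begin{remark}\label{transfer}
Fix small discs about the critical points in which $h$ is a multiple of $h_U$. Let $U'$ be a solution which is close to $U$, with several derivatives, outside the concentric discs of half the radius. Using a cut-off function, replace $h_U$ by $h_{U'}$ in the smaller discs. The new function $h'$ satisfies $Q_{U'}h'<0$ outside the special points of $U'$. At a branch point $y_1$ with $\nabla U'(y_1)\neq0$ we make the inequality strict by subtracting a small multiple of $\chi|y-y_1|^2$.
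\end{remark}

\begin{lemma}\label{base}
There is a profile with a barrier such that $N\ge N_0$ and $\mu\ge c_0N$.
\end{lemma}

\begin{proof}
Let $D_\infty$ be the complex $\zeta$-plane without the closed unit discs centered at the points of $\pi+i\pi+2\pi\mathbb Z[i]$. For an integer $\ell\ge1$ let $D_\ell$ be its image under $y=e^{\zeta/\ell}$, and let $\kappa=e^{2\pi/\ell}$. All functions of $y$ in this proof are invariant under rotation by $2\pi/\ell$.

For a positive continuous function $f$ on the unit circle, let $U_f$ be the $p$-harmonic function in $D_\ell\cap B(0,1)$ which equals $f$ on the circle and zero on the rest of the boundary. By the Harnack inequality and the H\"older estimate, the map $f\mapsto U_f(\cdot/\kappa)/U_f(1/\kappa)$ is continuous and compact from $\{C^{-1}\le f\le C\}$ into itself. Let $f$ be a fixed point. By uniqueness $U_f(y/\kappa)=\kappa^{-\mu}U_f(y)$ for some $\mu$, and $\mu>0$ by the maximum principle. Thus $U_f$ extends to a solution $U_\ell$ of degree $\mu=\mu_\ell$ in $D_\ell$, with $U_\ell(1)=1$. By Hopf's lemma its gradient does not vanish on the analytic curves $\partial D_\ell$, so it extends analytically across them. Hence $(D_\ell,U_\ell)$ is a profile.

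In the variable $\zeta$ the equation reads $\dv(e^{(2-p)\operatorname{Re}\zeta/\ell}A(\nabla U_\ell))=0$. Along a subsequence, $\mu_\ell/\ell\to\mu_\infty$ and $U_\ell\to U_\infty$ in $C^1_{\rm loc}(\overline{D_\infty})$. The convergence is smooth away from the critical points of $U_\infty$. The limit is positive and $p$-harmonic, vanishes on $\partial D_\infty$, has period $2\pi i$, and satisfies $U_\infty(\zeta+2\pi)=e^{2\pi\mu_\infty}U_\infty(\zeta)$. The maximum principle gives $\mu_\infty>0$. The direction of $\nabla U_\infty$ is defined on $D_\infty/2\pi\mathbb Z[i]$, a surface of Euler characteristic $-1$, and it points inward on the boundary. Hence $U_\infty$ has a critical point.

We construct a barrier on this quotient. Choose small discs about the critical points, and a constant $C$ with $Ch_{U_\infty}>2$ on their boundaries. Let $O$ be a punctured neighborhood of the critical points in which $Ch_{U_\infty}<1/2$. Apply Lemma \ref{finger} to the periodic operator $U_\infty^{1-p}Q_{U_\infty}$ outside the critical points, with $f_0=U_\infty e^{-\mu_\infty\operatorname{Re}\zeta}$. This is possible by \eqref{Qbdry}. For small $\tau>0$ take the function $1-\tau(f_0+f)$, and replace it in the discs by its regularized minimum with $Ch_{U_\infty}$. The result $h$ is periodic, and $Q_{U_\infty}h<0$ up to the boundary, outside the critical points.

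Let $\psi$ be smooth, of period $2\pi i$, constant in each of the discs, and such that $\psi(\zeta+2\pi)=\psi(\zeta)+2\pi$. Fix $N_\infty\in(0,\mu_\infty/c_0)$ so small that $e^{N_\infty\psi}h$ still satisfies the strict inequality. For large $\ell$, Remark \ref{transfer} turns this function into a barrier for $U_\ell$ of degree $N=N_\infty\ell$.
\end{proof}

\begin{lemma}[Raising the order]\label{raise}
Let $(D,U)$ be a profile with a barrier, and let $y_0$ be a critical point of order $m$. There is a profile with a barrier, with the same $\kappa,\mu,N$, whose critical points correspond to those of $U$ as follows. The points corresponding to $\kappa^iy_0$, $i\in\mathbb Z$, have order $m+1$, and all other orders are unchanged.
\end{lemma}

\begin{proof}
\emph{Step 1: Surgery.} Let $\Sigma$ be the quotient by $\kappa$ of a thin, closed, smoothly bounded neighborhood of $\overline D$, with no special points on $\partial\Sigma$. We use $g$ as a local coordinate on $\Sigma$. Solutions of \eqref{hodo} on $\Sigma$ are understood to have degree $\mu$. This makes sense because $g$ has degree $\mu-1$ and \eqref{hodo} is invariant under dilations of $g$. Let $\varphi_0$ be the Legendre transform of $U$. After a rotation we may assume that $a_{j_0}>0$ and $b_{j_0}=0$ in \eqref{series}.

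For small $R$ let $\Delta_R$ be the disc $\{|g|<R\}$ about $y_0$. Cut it along $\{\vartheta=0,\ |g|\le\eps\}$, cut a copy of the extended $g$-plane along $[0,\eps]$, and glue the two crosswise. We obtain a surface $\Sigma_\eps$ in which $\Delta_R$ is replaced by a disc $\Delta_R^\eps$. This disc contains three special points: a zero of $g$ of order $m+1$, a simple branch point over $\eps$, and the \emph{pole} $g=\infty$.

The reflection $\vartheta\mapsto-\vartheta$ extends to $\Delta_R^\eps$. Its fixed set is an arc. The arc comes in along $\vartheta=0$ to the branch point, follows the real axis of the new sheet from $\eps$ through $\infty$ to $0$, and leaves along $\vartheta=\pi m$.

Consider a solution $\varphi$ of \eqref{hodo} outside the special points. We call it \emph{tame} if $|\varphi|\le C(1+|g|)$ near these points, and \emph{admissible} if $Y=\nabla_g\varphi$ is bounded near them. In the second case $Y$ extends to a quasiregular map across the special points. Near the pole every tame solution is admissible and has the form
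\begin{equation}\label{pole}
\varphi=\text{const}+y_*\cdot g+a_*|g|^{2-p}+\sum_{j\ge1}e^{\gamma_-(j)t}(a_j'\cos j\vartheta+b_j'\sin j\vartheta).
\end{equation}
By \eqref{Ymode}, the term with $a_*$ gives $Y$ local degree one, and the $j$-th term gives local degree $1+j$. Hence $Y$ is injective near the pole only if $a_*\ne0$.

\emph{Step 2: Counting solutions.} Use the conformal structure given by $t+i\vartheta/\sqrt{p-1}$. The substitution $\varphi=|g|^{(2-p)/2}\phi$ turns \eqref{hodo} into
\[
-\Delta\phi+\tfrac14(2-p)^2|\nabla t|^2\phi=0 .
\]
This equation is smooth across the branch points with $g\ne0$. The zeros of $g$ and the pole are cylindrical ends. For single-valued functions the Dirichlet problem is uniquely solvable in $H^2$. To account for the degree, we divide $\phi$ by a positive function of the same degree which is constant near the special points. This adds compactly supported lower order terms, so the index remains zero.

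As in Lemma \ref{onto}, the operator is onto if no boundary condition is imposed. Therefore the trace map from the $H^2$-solutions to $H^{3/2}(\partial\Sigma)$ is Fredholm of index zero. A tame solution $\varphi$ may contain in addition the mode $1$ at each zero of $g$, and the three modes $g_1,g_2,|g|^{2-p}$ at the pole. So, if $g$ has $n_1$ distinct zeros on $\Sigma$, the trace map on tame solutions has index $n_1$ on $\Sigma$ and $n_1+3$ on $\Sigma_\eps$.

Admissibility imposes finitely many linear conditions on a tame solution, say $n_2$ on $\Sigma$. At a zero of order $m$ the modes $\gamma_+(j)$ with $0\le j<1$ must be absent, which gives $2m-1$ conditions. At a simple branch point the differential in the uniformizing coordinate must vanish, which gives two conditions. Hence there are $n_2+4$ conditions on $\Sigma_\eps$.

Apply Lemma \ref{onto} on $\Sigma$, with all special points deleted and with weights that force rapid decay. It shows that arbitrary germs of tame solutions at the special points can be matched to any order by a global solution. Thus the $n_2$ conditions and the condition $b_{j_0}=0$ are linearly independent.

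Let $E\subset H^{3/2}(\partial\Sigma)$ be a finite dimensional space containing the trace of $\varphi_0$. Let $\cK$ be the space of admissible solutions on $\Sigma$ with trace in $E$ and $b_{j_0}=0$. Let $\cK_\eps$ be the space of admissible solutions on $\Sigma_\eps$ with trace in $E$. We take $E$ so large that it covers the cokernel of the trace map on $\Sigma$, and that the above conditions remain independent on the solutions with trace in $E$. Then
\begin{equation}\label{dim}
\dim\cK=\dim E+n_1-n_2-1\le\dim\cK_\eps .
\end{equation}

\emph{Step 3: The limit $\eps\to0$.} On these spaces we use the Hilbert norm formed from the norm of the trace and the norm of $L^2(\Sigma\setminus\Delta_{R/2})$. Let $\varphi_\eps\in\cK_\eps$ be bounded. Then $Y_\eps$ is bounded on $\partial\Delta_R$ by elliptic estimates, and hence in $\Delta_R^\eps$ by the maximum principle for quasiregular maps. A subsequence therefore converges to an admissible solution $\varphi$ on $\Sigma$. The convergence holds in norm, and smoothly in the interior away from the special points.

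We claim that $b_{j_0}=0$ for $\varphi$. The odd part of $\varphi_\eps$ under the reflection is admissible in $\Delta^\eps_R$. Let $Y^o_\eps$ be its gradient. Suppose that $b_{j_0}\neq0$. By \eqref{Ymode}, if $R'$ is small and then $\eps$ is small, $Y^o_\eps$ maps $\partial\Delta_{R'}^\eps$ injectively onto a star-shaped curve. By the argument principle $Y_\eps^o$ is injective in $\Delta_{R'}^\eps$. This is impossible, because an odd solution has $a_*=0$.

Thus $\varphi\in\cK$. Orthonormal bases of $\cK_\eps$ subconverge to an orthonormal system in $\cK$, and by \eqref{dim} this system is a basis. Hence there are $\varphi_\eps\in\cK_\eps$ with $\varphi_\eps\to\varphi_0$ along a sequence $\eps\to0$.

\emph{Step 4: The new profile.} Outside $\Delta^\eps_{R'}$ the map $Y_\eps$ converges to the identity, locally uniformly in the interior of $\Sigma$. By the argument principle, its lift is a homeomorphism over a fixed invariant neighborhood of $\overline D$. So $U_\eps=Y_\eps\cdot g-\varphi_\eps$ is a function of $y=Y_\eps$, of degree $\mu$ and with gradient $g$. It is $p$-harmonic except at the image $y_*$ of the pole and its dilates, since it is $C^1$ at the other special points. Its critical points have the required orders. The critical values are $-\varphi_\eps|_{g=0}$. They converge to those of $U$ because $\nabla_g\varphi_\eps$ is bounded, so they are positive.

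We next find the sign of $a_*$. Since $a_{j_0}>0$ for $\varphi_0$, the argument of Step 3 shows that the gradient $Y^e_\eps$ of the even part of $\varphi_\eps$ is injective in $\Delta_{R'}^\eps$. In particular $a_*\ne0$. On the fixed arc $Y_\eps^e$ is real, hence strictly monotone. It decreases as the arc comes in along $\vartheta=0$, again because $a_{j_0}>0$. So it also decreases as $g\to+\infty$ on the new sheet, where it equals $\text{const}+(2-p)a_*g^{1-p}(1+o(1))$. We conclude that $a_*>0$. By \eqref{pole},
\[
U_\eps=(1-p)a_*|g|^{2-p}+O(1)\to-\infty\qquad\text{as }y\to y_* .
\]
Therefore $D_\eps=\{U_\eps>0\}$ arises from $D$ by a small deformation of the boundary and the removal of a neighborhood of $y_*$ and of its dilates. Zero is a regular value of $U_\eps$, and $D_\eps$ is connected by the maximum principle. Thus $(D_\eps,U_\eps)$ is a profile.

We transfer the barrier by Remark \ref{transfer}. The resulting function tends to $+\infty$ at the boundary of the new hole. Near that boundary we replace it by its regularized minimum with $C-U_\eps$, where $C$ is large. Since $Q_{U_\eps}(C-U_\eps)<0$, this gives a barrier.
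\end{proof}

\section{A solution with wires}\label{secW}

Fix an integer $q$ with $(q-1)(p-1)>1$, so that $q\ge3$. Take the profile and the barrier of Theorem \ref{profile} with
\[
k_0=\max\Big\{q,\frac{24}{2-p}\Big\},\qquad N_0=\frac{24}{2-p},\qquad c_0=4q .
\]
Set
\begin{equation}\label{param}
\theta=\frac{3-p}{2N},\qquad\beta=1-\theta,\qquad\lambda=\theta\mu,\qquad\Lambda=\kappa^{1/\theta},
\end{equation}
and fix an integer $M>3/\theta$. Then $\lambda\ge2q$ and $M>N$, and at every critical point
\begin{equation}\label{small}
\frac1k+\theta\le\frac{2-p}{12}.
\end{equation}

We write $x=(x',z)\in\R^2\times\R$ and $\delta(x)=|x'|/|x|$. For $z>0$ we use the variables
\[
y=z^{-\beta}x',\qquad s=z^{-\theta},
\]
and the lower half-space is treated by reflection. Near the axis $\delta\approx s|y|$. The dilation $x\mapsto\Lambda x$ becomes $(y,s)\mapsto(\kappa y,s/\kappa)$. From now on \emph{invariant} refers to this dilation, and a function of $x$ has degree $\lambda$ if $f(\Lambda x)=\Lambda^\lambda f(x)$.

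By scaling it suffices to state estimates in $y$ for $1/2\le|y|\le2\kappa$, and we always do so. We let $r$ be the distance from $y$ to the nearest critical point, and $k$ the exponent of that point. Thus $|\nabla U|\approx r^k$ near $\overline D$.

\subsection{Expansion near the axis}
Consider a function $\cU(y,s)$ as a function of $x$, and let $Z=\beta y\cdot\nabla_y+\theta s\partial_s$. Then
\begin{equation}\label{chain}
z^\beta\nabla_x\cU=(\nabla_y\cU,-sZ\cU),\qquad
z^{2\beta}D_x^2\cU=\begin{pmatrix}D_y^2\cU&-s\nabla_yZ\cU\\-s(\nabla_yZ\cU)^T&s^2(Z^2+Z)\cU\end{pmatrix}.
\end{equation}
Put $\cP\cU=z^{2\beta}a(\nabla_x\cU):D_x^2\cU$, which has the sign of $\Delta_p\cU$. If a function depends on $s$, membership in $\cO^\sigma$ is required of all its $s$-derivatives.

\begin{lemma}\label{formal}
There are a neighborhood $D^+=\kappa D^+$ of $\overline D$, a number $\delta_0>0$, and a function $\cU(y,s)$ defined for $y\in D^+$ and $0\le s|y|\le\delta_0$, with the following properties. It is smooth where $r>0$, and $\cU-U(y_0)\in\cO^{k+1}$ at each critical point $y_0$. Moreover $\cU(y,0)=U(y)$, $\cU(\kappa y,s/\kappa)=\kappa^\mu\cU(y,s)$, and
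\begin{equation}\label{error}
0\le\cP\cU\le Cs^Mr^{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
At a critical point $y_0$ let $B_s=(I+\beta^2s^2y_0\otimes y_0)^{-1/2}$ and $H_s(y)=H(B_s(y-y_0))$. Suppose that
\begin{equation}\label{ansatz}
\cU-U(y_0)-H_s\in\cO^{k+1+\alpha},\qquad0<\alpha\le\alpha_0 .
\end{equation}
We claim that $\cP\cU\in\cO^{k-1+\alpha}$. The operator $Z-\beta y_0\cdot\nabla_y$ preserves each class $\cO^\sigma$. So the leading terms in \eqref{chain} are the gradient and the Hessian of the function $(y,\xi)\mapsto H(B_s(y-y_0-\beta s\xi y_0))$ at $\xi=0$. The $2\times3$ matrix $B_s(I,-\beta sy_0)$ has orthonormal rows, so this function is $p$-harmonic in $\R^3$. The leading term of $\cP\cU$ therefore vanishes, which proves the claim.

Start with $\cU_0=U+\sum\chi(H_s-H_0)$. The sum runs over the critical points, and the cut-off functions are chosen compatibly with the scaling. By \eqref{expansion}, $\cU_0$ satisfies \eqref{ansatz}, and $\cP\cU_0=0$ at $s=0$.

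Suppose that $\cU_{j-1}$ satisfies \eqref{ansatz} and that $\cP\cU_{j-1}=s^jf_j+O(s^{j+1})$. Then $f_j\in\cO^{k-1+\alpha}$ has degree $\mu+j-2$. Adding a term $s^jU_j(y)$ changes $f_j$ by $\cL U_j$, where $\cL=|\nabla U|^{2-p}L_U$. By \eqref{expansion}, the operator $r^2\cL$ is asymptotically translation invariant in logarithmic polar coordinates at each critical point. We divide by a function of degree $\mu+j$ as before, and apply Lemma \ref{onto} on $\overline{D^+}/\kappa$. Together with interior estimates it gives a solution of $\cL U_j=-f_j$ of degree $\mu+j$ with $U_j\in\cO^{k+1+\alpha}$, after slightly decreasing $\alpha$ and $D^+$. Put $\cU_j=\cU_{j-1}+s^jU_j$, and continue up to $j=M-1$.

By \eqref{power}, $\cL|\nabla U|^{(k+1+\alpha)/k}\ge cr^{k-1+\alpha}$ near each critical point. One more application of Lemma \ref{onto} gives $U_*\in\cO^{k+1+\alpha}$ of degree $\mu+M$ with $\cL U_*\ge r^{k-1+\alpha}$ in all of $D^+$. For $\cU=\cU_{M-1}+C_*s^MU_*$ we have
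\[
\cP\cU=s^M(f_M+C_*\cL U_*)+O(s^{M+1}r^{k-1+\alpha}).
\]
This gives \eqref{error} if $C_*$ is large and $\delta_0$ is small.
\end{proof}

Taking $D^+$ thin and then $\delta_0$ small, we have $|\nabla_y\cU|\approx r^k$ in $D^+$. We may also extend $\cU$ smoothly to all $y\ne0$, with the same scaling, so that $\cU\le-c|y|^\mu$ outside $D^+$.

\subsection{Extension to the whole space}
Let $\delta_*<\delta_0/4$ be small, let $\nu=\lambda/q\ge2$, and define
\[
S=|x'|^\nu-\delta_*^\nu|x|^\nu,\qquad W=\chi(\delta)\,\cU+K_0S_+^q .
\]
Here $\chi=1$ for $\delta\le2\delta_*$ and $\chi=0$ for $\delta\ge3\delta_*$. The function $W$ has degree $\lambda$, is $C^2$ outside the axis, and equals $\cU$ for $\delta\le\delta_*$. Let $\Omega_0$ be the component of $\{x'\neq0,\ W>0\}$ which contains $\{\delta\ge3\delta_*\}$. It also contains $\{\delta\le2\delta_*,\ \cU>0\}$, because from any point of this set we can move a little away from $\partial D$ and then decrease $|z|$ with $y$ fixed. The \emph{wires} are the curves $\{y=y_0,\ \delta\le\delta_*\}$, where $y_0$ is a critical point of $U$.

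\begin{lemma}\label{W}
For suitable $\delta_*$ and $K_0$ the following holds. In $\overline{\Omega_0}\setminus\{x'=0\}$ the gradient of $W$ vanishes only on the wires, and $\Delta_pW$ is continuous and non-negative.
\end{lemma}

\begin{proof}
We first consider $S>0$ and $1\le|x|\le\Lambda$. If $\delta_*$ is small, then on $\{S\ge0\}$ we have $\nabla S\ne0$ and
\[
a:D^2S\ge c|x'|^{\nu-2}-C\delta_*^\nu|x|^{\nu-2}>0
\]
for every matrix $a$ with $(p-1)I\le a\le I$. Hence $a:D^2S^q\ge cS^{q-2}$.

Let $\mathcal X=z\partial_z+\beta x'\cdot\nabla_{x'}$, which differentiates at fixed $y$. For $y\in D^+$,
\[
|\mathcal X\cU|=\theta s|\partial_s\cU|\le C\delta\,|x'||\nabla_x\cU|,
\]
with $C$ independent of $\delta_*$. On $\{S=0\}$, however, $|\mathcal XS|=\theta\sqrt{1-\delta_*^2}\,|x'||\nabla S|$. Fix $\delta_*$ much smaller than $\theta/C$. Then the directions of $\nabla\cU$ and $-\nabla S$ stay apart in a layer $\{0<S\le c_1,\ y\in D^+\}$. We take $c_1$ so small that $\chi=1$ in the layer. There
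\begin{equation}\label{grad}
|\nabla W|\ge c\,(r^k+K_0S^{q-1}).
\end{equation}
Since $k\ge q-1$, we also have in the layer
\[
\big|(a(\nabla W)-a(\nabla\cU)):D^2\cU\big|\le Cr^{k-1}\min\{1,K_0S^{q-1}r^{-k}\}\le CK_0^{1-\frac1{q-1}}S^{q-2}.
\]
Together with \eqref{error} this gives $\Delta_pW>0$ in the layer when $K_0$ is large.

At the other points of $\{S>0,\ W\ge0\}$ we have $S\ge c_1$ or $K_0S^q\ge c$. In both cases $K_0S^{q-1}$ and $K_0S^{q-2}$ are large, so the term $K_0S^q$ dominates. Again $\nabla W\ne0$ and $\Delta_pW>0$.

For $S\le0$ we use Lemma \ref{formal}. Near a wire, including its endpoint, \eqref{grad} and Lemma \ref{formal} give $|D^2W|\le C|\nabla W|^{1-1/(q-1)}$. By the choice of $q$, $\Delta_pW$ tends to zero at the wire. As $W\in C^1$, the distribution $\Delta_pW$ has no part on the wire.
\end{proof}

Thus $\partial\Omega_0$ is $C^2$ outside the axis, and
\begin{equation}\label{eqV}
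\Delta_pW=VW^{p-1}\quad\text{in }\Omega_0,
\end{equation}
where $V:=W^{1-p}\Delta_pW\ge0$ is continuous in $\Omega_0$.

We enclose each wire in two smooth tubes $T'$ and $T$, with $\overline{T'}\subset T$ and $\overline T\subset\Omega_0\cap\{\delta<2\delta_*\}$. For $1\le|y_0|<\kappa$ they coincide in $\{\delta\le\delta_*\}$ with $\{|y-y_0|<r_0\}$ and $\{|y-y_0|<2r_0\}$, and they are closed off by caps beyond the endpoint of the wire. The other tubes are obtained by dilation and reflection. We fix $r_0$ so small that the tubes $T$ have disjoint closures. Removing the sets $\overline{T'}$ leaves $\Omega_0$ connected.

In the estimates we only consider the finitely many tubes with $1\le|y_0|<\kappa$ and $z>0$. In these tubes $z\ge1$ and $W\approx1$, and for $\delta\le\delta_*$
\begin{equation}\label{intube}
|W-U(y_0)|\le Cr^{k+1},\qquad|\nabla W|\approx z^{-\beta}r^k,\qquad V\le Cz^{-\theta M-\beta p}\,r^{k(p-1)-1}.
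\end{equation}
Since $k(p-1)>1$ and $\theta M>3$, we have $\int_TV<\infty$.

\section{Barriers}\label{secbar}

The barriers will have the form $We^f$, where $f$ is of the size of a small parameter $\eta\in(0,1)$. By \eqref{Qnl} and \eqref{eqV}, for $v=We^f$ and any potential $V'$,
\begin{equation}\label{defect}
\Delta_pv-V'v^{p-1}=e^{(p-1)f}\big(\cQ_W(f)+(V-V')W^{p-1}\big).
\end{equation}
In a tube we put
\begin{equation}\label{rho}
\omega(z)=\eta s^N=\eta z^{-(3-p)/2},\qquad\rho(z)=\omega(z)^{1/(k+3/4)},
\end{equation}
and we call $\{r\le\rho(z)\}$ the \emph{core}. Outside the cores the equation can be linearized. Inside them we use an energy estimate.

\subsection{Barriers outside the cores}
Let $h$ be the planar barrier, extended smoothly across $\partial D$. Near each critical point with $1\le|y_0|<\kappa$ add to it $\tau\chi(1+|\nabla U|^{1/(2k)}/U)$ with a small $\tau>0$, and extend this modification with degree $N$. By \eqref{power} the new function $h_0$ satisfies
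\begin{equation}\label{h0}
h_0\ge c,\qquad h_0-h_0(y_0)\in\cO^{1/2},\qquad Q_Uh_0\le-c\,r^{k(p-2)-3/2}
\end{equation}
in a neighborhood of $\overline D$. The function $h_d=s^Nh_0(y)$ is invariant, and $h_d\approx\delta^N$.

\begin{lemma}\label{deep}
There is $\delta_1\in(0,\delta_*/2)$ such that for every $K\ge1$ and all sufficiently small $\eta$,
\[
\pm\cQ_W(\pm\eta Kh_d)\le-c\,\eta s^Nz^{-\beta p}r^{k(p-2)-3/2}
\]
at the points of $\overline{\Omega_0}$ with $0<\delta\le\delta_1$ and $r\ge\rho(z)$.
\end{lemma}

\begin{proof}
Let $f=\pm\eta Kh_d$, and measure lengths in units of $z^\beta$. By \eqref{chain}, the first and second derivatives of $W$ differ from those of $U$ by $O(sr^k)$ and $O(sr^{k-1})$. By \eqref{h0}, those of $f$ differ from those of $\pm K\omega h_0(y)$, with $\omega$ frozen, by $O(K\omega sr^{-1/2})$ and $O(K\omega sr^{-3/2})$. Hence
\[
Q_Wf=\pm K\omega\big(Q_Uh_0+O(sr^{k(p-2)-3/2})\big).
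\]
We choose $\delta_1$ so that the error is absorbed by \eqref{h0}. For $r\ge\rho$ we have
\[
\frac{|\nabla f|}{|\nabla W|}\le CK\omega r^{-k-1/2}\le CK\rho^{1/4}.
\]
Taylor's formula in \eqref{Qnl} now gives $|\cQ_W(f)-Q_Wf|\le CK\rho^{1/4}\cdot K\omega\,r^{k(p-2)-3/2}$. This is negligible for small $\eta$.
\end{proof}

Fix $K$ with $Kh_d\ge3$ for $\delta_1/2\le\delta\le\delta_1$. Then fix $\delta_2>0$ with $Kh_d\le1/2$ for $\delta\le2\delta_2$. Let $\Omega_c$ be the set $\overline{\Omega_0}\cap\{\delta\ge\delta_2\}$ without the tubes $T'$. It is compact modulo dilation, and $\nabla W\neq0$ on it.

\begin{lemma}\label{central}
There is an invariant function $h_c\in C^2(\Omega_c)$ with $Q_Wh_c<0$ and $1\le h_c\le2$, which equals $2$ exactly on the surfaces $\partial T'$.
\end{lemma}

\begin{proof}
Choose an invariant $C^2$-function $\psi\ge0$ outside the tubes $T'$ which vanishes exactly on the surfaces $\partial T'$, has non-zero gradient there, and equals $1+|x|^{-\lambda}W$ near $\partial\Omega_0$. Let $f_0=e^{C\psi}-1$. In $\Omega_c$ we have $Q_Wf_0>0$ near $\partial\Omega_0$ by \eqref{Qbdry}, and near each $\partial T'$ if $C$ is large. Apply Lemma \ref{finger} to $|x|^{p-\lambda(p-1)}Q_W$ on the quotient of $\Omega_0\setminus\bigcup\overline{T'}$, with $O=\{\delta<\delta_2\}$. Take $h_c=2-\tau(f_0+f)$ with small $\tau>0$.
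\end{proof}

Outside the tubes $T'$ let $\bar h$ equal $h_c$ for $\delta\ge\delta_1$, $Kh_d$ for $\delta\le\delta_2$, and $\min\{h_c,Kh_d\}$ in between. Let $J$ be smooth and homogeneous of degree zero, with $0\le J\le1$. We require that on $\{\delta\le1/2\}$ it equals $1$ for $z>0$ and $0$ for $z<0$. Fix $\sigma_0>0$ so small that $\sigma_0|Q_WJ|<|Q_Wh_c|$ in $\Omega_c$. For $\sigma\in\{0,\sigma_0\}$ define
\begin{equation}\label{barriers}
v^-_\sigma=We^{\eta(\sigma J-\bar h)},\qquad v^+_\sigma=We^{\eta(\sigma J+\bar h)}+\psi_\eps .
\end{equation}
The correction $\psi_\eps\ge0$ is defined below. Each of these functions has two \emph{branches}. The central branch has $h_c$ in place of $\bar h$ and is defined in $\Omega_c$. The deep branch has $Kh_d$ in place of $\bar h$ and is defined for $\delta\le\delta_1$ and $r\ge\rho(z)$. Without the correction, and for small $\eta$, the branches are strict sub- and supersolutions of \eqref{eqV}. This follows from \eqref{defect} and Lemmas \ref{deep} and \ref{central}.

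We now break the potential into compactly supported pieces. Let $\Xi$ be the union of $\partial\Omega_0$, the surfaces $\partial T$, and the parts of the spheres $|x|=\Lambda^i$, $i\in\mathbb Z$, which lie in $\Omega_0$ outside the tubes $T$. Given small $\delta_3$ and $\eps$, let $V'=\chi V$, where $0\le\chi\le1$ is continuous and invariant. We require that $\chi=0$ near $\Xi$ and for $\delta\le\delta_3/2$, and that $\chi=1$ where $\delta\ge\delta_3$ and $d(x,\Xi)\ge\eps|x|$. Consider the equation
\begin{equation}\label{eqVp}
\Delta_pv=V'v^{p-1}.
\end{equation}

\begin{lemma}\label{gaps}
Let $\eta$ be small, then $\delta_3$ small, and then $\eps$ small. There is $\psi_\eps\ge0$ of degree $\lambda$ such that the branches of $v_\sigma^+$ are strict supersolutions of \eqref{eqVp}, and those of $v^-_\sigma$ are strict subsolutions. The function $\psi_\eps$ vanishes for $\delta\le\delta_3/4$ and near the sets $\overline{T'}$, and $\psi_\eps\to0$ in $C^1_{\rm loc}$ as $\eps\to0$.
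\end{lemma}

\begin{proof}
The claim for $v_\sigma^-$ holds because $V'\le V$. By \eqref{error}, $\Delta_pW\le Cs^Mz^{-\beta p}r^{k(p-2)}$. Since $M>N$, Lemma \ref{deep} shows that \eqref{defect} is negative for the deep branch of $v_\sigma^+$ when $\delta\le\delta_3$, if $\delta_3$ is small in terms of $\eta$.

It remains to compensate for the term $(V-V')W^{p-1}\le\Delta_pW$ near $\Xi\cap\{\delta\ge\delta_3/2\}$. Modulo dilation this term is bounded, and this set is covered by finitely many compact pieces of hypersurfaces $\{\zeta_i=0\}$, with $\zeta_i\in C^2$ and $\nabla\zeta_i\ne0$. Let $\chi_i$ be cut-off functions equal to one near these pieces. Put
\[
\psi_\eps=C_1\eps\sum_i\chi_i\Big(C_2-\sqrt{\zeta_i^2+\eps^2}\Big),
\]
with $C_2$ so large that all terms are non-negative, and sum over dilations to obtain degree $\lambda$. Then $\psi_\eps$ and $\nabla\psi_\eps$ are $O(\eps)$, while
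\[
D^2\psi_\eps=-C_1\sum_i\chi_i\frac{\eps^3}{(\zeta_i^2+\eps^2)^{3/2}}\nabla\zeta_i\otimes\nabla\zeta_i+O(\eps).
\]
So adding $\psi_\eps$ to a branch increases its $p$-Laplacian by at most $O(\eps)$, and decreases it by at least $cC_1-O(\eps)$ where $\delta\ge\delta_3$ and $d(x,\Xi)\le\eps|x|$. It does not decrease $V'v^{p-1}$. Choose $C_1$ large and then $\eps$ small.
\end{proof}

\subsection{The estimate on the wires}
Let $\Phi(t)=(|\nabla W|+t)^{p-2}t^2$, which also depends on $x$. The deep branches differ from $W$ by an amount comparable to $\omega$. The next lemma shows that in the core a perturbation of finite energy is much smaller than this.

\begin{lemma}\label{wire}
Let $z_1\ge0$, and let $v$ be a bounded non-negative solution of \eqref{eqVp} in $T\cap\{z>z_1\}$. Assume that $w=v-W$ tends to zero uniformly as $z\to\infty$, and that
\[
\int_{T\cap\{z>z_1\}}\Phi(|\nabla w|)\,dx\le E\eta^2 .
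\]
If $\eta$ is small, then
\[
|w|\le C\omega(z)^{1+\eps_0}\qquad\text{for }r\le\rho(z),\ \delta\le\delta_1,\ z\ge2z_1 .
\]
Here $\eps_0>0$ depends only on $p$ and $k$. The constant $C$ depends on $E$ and $\sup v$, but not on $\eta$ or $V'$.
\end{lemma}

\begin{proof}
Let $\bar w(z)$ be the mean of $|w|$ over the disc $\{r<2\rho(z)\}$ at height $z$. These discs move and dilate with bounded speed, so $|\bar w'|$ is at most a constant times the mean of $|\nabla w|$ over the disc.

The union of the discs between the heights $z$ and $2z$ has volume $\mathcal V\approx\rho^2z^{3-2\theta}$. On it $|\nabla W|\le G:=Cz^{-\beta}\rho^k$, and hence
\[
t\le C\Phi(t)^{1/p}+CG^{(2-p)/2}\Phi(t)^{1/2}.
\]
By H\"older's inequality and \eqref{rho},
\begin{align*}
\int_z^{2z}|\bar w'|&\le Cz\Big(\frac{\eta^2}{\mathcal V}\Big)^{1/p}+Cz\Big(\frac{G^{2-p}\eta^2}{\mathcal V}\Big)^{1/2}\\
&\le C\big(\omega^2\rho^{-2}z^{2\theta}\big)^{1/p}+C\omega\big(\rho^{k(2-p)-2}z^{(4-p)\theta}\big)^{1/2}.
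\end{align*}
We have $z\le\omega^{-2}$, $\rho^{-1}\le\omega^{-1/k}$ and $\rho^k\le\omega^{1-1/k}$. So the right side is at most
\[
C\omega^{(2-2/k-4\theta)/p}+C\omega^{1+(2-p-3/k-6\theta)/2}.
\]
Both exponents exceed $1$, by \eqref{small}. Since $\bar w(\infty)=0$, summation over dyadic intervals gives $\bar w\le C\omega^{1+\eps_0}$.

Finally we apply \eqref{locbd} to $v-U(y_0)$ in a ball of radius $c\rho z^\beta$ about a point of the core. By \eqref{intube} we obtain $|w|\le C\omega^{1+\eps_0}+C\rho^{k+1}$ at that point. By \eqref{rho}, $\rho^{k+1}$ is also a power of $\omega$ with exponent greater than $1$.
\end{proof}

We can now continue the barriers through the tubes.

\begin{lemma}\label{tube}
The parameters $\eta,\delta_3,\eps$ can be chosen so that the following holds for each tube $T$ and each $\sigma\in\{0,\sigma_0\}$. Equation \eqref{eqVp} has a solution $\hat v^\pm_\sigma$ in $T$ which equals $v_\sigma^\pm$ on $\partial T$ and satisfies $\hat v_\sigma^\pm-e^{\eta\sigma J}W\to0$ at infinity. Moreover
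\[
\hat v_\sigma^+<v_\sigma^+,\qquad\hat v^-_\sigma>v_\sigma^-\qquad\text{in }T\setminus\overline{T'} .
\]
The corresponding non-strict inequalities hold for the deep branches in the set $T\cap\{\delta\le\delta_1,\ r\ge\rho(z)\}$.
\end{lemma}

\begin{proof}
Since $J$ is constant in $T$, we may assume by homogeneity that $\sigma=0$, and we drop this index. For fixed $\eta$, the symbol $o(1)$ refers to the limit $\delta_3\to0$, with $\eps=\eps(\delta_3)$ tending to zero sufficiently fast.

Let $w_0=\chi(v^\pm-W)$, where $\chi=1$ on $\partial T$, $\chi=0$ near $\overline{T'}$, and $\chi$ depends only on $y$ for large $z$. Let $v_R=W+w$ solve \eqref{eqVp} in $T_R=T\cap\{z<R\}$ with boundary values $W+w_0$. Then $0\le v_R\le C$. Subtract \eqref{eqV} and test with $w-w_0$. We use the standard inequalities
\begin{gather*}
(A(\nabla W+\xi)-A(\nabla W))\cdot\xi\ge c\,\Phi(|\xi|),\\
|A(\nabla W+\xi)-A(\nabla W)||\xi'|\le\tau\Phi(|\xi|)+C_\tau\Phi(|\xi'|),\qquad\tau>0.
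\end{gather*}
We also use $(v_R^{p-1}-W^{p-1})(w-w_0)\ge-Cw_0^2$, which holds because the left side is negative only when $w$ lies between $0$ and $w_0$. The result is
\begin{equation}\label{energy}
\int_{T_R}\Phi(|\nabla w|)\,dx\le C\int_T\big(\Phi(|\nabla w_0|)+Vw_0^2+(V-V')\big)\,dx .
\end{equation}
On the support of $w_0$ we have $|\nabla W|\approx z^{-\beta}$. Hence
\[
\int_T\Phi(|\nabla w_0|)\,dx\le C\int_1^\infty\omega^2z^{\beta(2-p)}\,dz+o(1)=C\eta^2\int_1^\infty z^{-1-\theta(2-p)}\,dz+o(1).
\]
Since $\int_TV<\infty$, the right side of \eqref{energy} is at most $C\eta^2+o(1)$. Letting $R\to\infty$, we obtain a solution $\hat v^\pm=W+w$ with energy at most $E\eta^2$, where $E$ does not depend on $\eta$.

Rescale the piece $T\cap\{z_0<z<z_0+z_0^\beta\}$ to unit size. The rescaled solutions are equicontinuous up to $\partial T$, their energy is $O(z_0^{-\beta(3-p)})$, and $w\to0$ on $\partial T$. Hence $w\to0$ uniformly as $z\to\infty$.

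By Lemma \ref{wire}, $|w|\le C\omega^{1+\eps_0}$ on $\{r=\rho(z),\ \delta\le\delta_1\}$. Since $\omega\le\eta$ and $h_0\ge c$, we can fix $\eta$ so small that $\hat v^\pm$ lies between the two deep branches on this surface.

Next, $h^*:=\sup_{\partial T}\bar h<2$ by Lemma \ref{central}. As $\delta_3\to0$, the functions $\hat v^\pm$ subconverge locally uniformly in $\overline T$ to a solution of \eqref{eqV} which is asymptotic to $W$. By comparison this solution lies between $e^{-\eta h^*}W$ and $e^{\eta h^*}W$. So we can fix $\delta_3$ and $\eps$ such that
\begin{equation}\label{cap}
e^{-2\eta}W<\hat v^\pm<e^{2\eta}W\qquad\text{in }\overline T\cap\{\delta\ge\delta_2\}.
\end{equation}

We now compare $\hat v^+$ with the deep branch of $v^+$ in $T\cap\{\delta<\delta_1,\ r>\rho(z)\}$. The branch dominates on $\partial T$ and on $r=\rho(z)$. It dominates on $\delta=\delta_1$ by \eqref{cap}, since $Kh_d\ge3$ there. The difference tends to zero at infinity. Hence the branch dominates in the whole set. Together with \eqref{cap}, and because $h_c=2$ on $\partial T'$, this gives $\hat v^+\le v^+$ on $\partial T'$.

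By comparison $\hat v^+\le v^+$ in $T\setminus\overline{T'}$. At a point of equality, $\hat v^+$ would touch from below a strict supersolution with non-zero gradient. The equation is uniformly elliptic near such a point, so this contradicts the strong maximum principle. The proof for $\hat v^-$ is the same.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

It suffices to treat $n=3$. For $n>3$ we take $\Omega\times\R^{n-3}$ and let the solutions be independent of the new variables. All parameters of Section \ref{secbar} are now fixed.

\subsubsection*{Removing the potential}
The part of $\supp V'$ which lies in $\{1<|x|<\Lambda\}$ and outside the tubes is a compact subset of $\Omega_0\cap\{1<|x|<\Lambda\}\setminus\bigcup\overline T$. Enclose it in a smooth open set $G$ which is compactly contained in the latter set. We call the dilates of $G$ and the tubes $T$ the \emph{cells}. They are disjoint, there are finitely many of them up to dilation, and $V'$ has compact support in each cell and vanishes outside the cells.

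Let $F_j$ be given by Lemma \ref{homog} in one cell from each dilation class, and extend it invariantly. In each cell let $v^\pm_{\sigma,j}$ be the function which is $p$-harmonic outside $F_j$, vanishes on $F_j$, and equals $v_\sigma^\pm$ on the boundary of the cell. In the tubes we construct it by truncation, as in Lemma \ref{tube}. We claim that for large $j$
\begin{equation}\label{paste}
v^+_{\sigma,j}\le v_\sigma^+\quad\text{and}\quad v^-_{\sigma,j}\ge v^-_\sigma\qquad\text{near the boundary of each cell.}
\end{equation}
We prove the first inequality and omit $\sigma$. The second is proved in the same way.

In $G$, by Lemma \ref{homog}, $v_j^+$ converges to the solution $\hat v^+$ of \eqref{eqVp} with boundary values $v^+$. The convergence is locally uniform in $\overline G\setminus\supp V'$. As at the end of the proof of Lemma \ref{tube}, $\hat v^+<v^+$ in $G$. Choose an open set $G'\Subset G$ containing $G\cap\supp V'$. For large $j$ we have $v_j^+\le v^+$ on $\partial G'$. The inequality extends to $G\setminus\overline{G'}$, where $v^+$ is $p$-superharmonic.

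In a tube we may again take $\sigma=0$. Choose $z_1$ so large that $V'$ and $\psi_\eps$ vanish in $T\cap\{z>z_1/2\}$. The functions $v_j^+$ and their truncated approximations are uniformly bounded. So they are bounded in $W^{1,p}(T\cap\{z_1<z<2z_1\})$. We repeat the proof of \eqref{energy} in $T\cap\{z>z_1\}$, with $w_0$ replaced by a function which interpolates between $w$ at $z=z_1$ and $w_0$ at $z=2z_1$. This bounds the energy there independently of $j$. As before, $v_j^+-W\to0$ at infinity, uniformly in $j$. By Lemma \ref{homog} and the comparison principle, $v_j^+\to\hat v^+$ locally uniformly in $\overline T\setminus\supp V'$.

Since $\omega(z)\to0$, Lemma \ref{wire} gives a height $z_2\geq 2z_1$, independent of $j$, such that the deep branch of $v^+$ dominates $v_j^+$ on $\{r=\rho(z),\ z\ge z_2\}$. Add to this branch a small positive multiple of a cut-off function of $z$ which equals one at $z_2$ and vanishes for $z\ge2z_2$. The sum is still a supersolution in $T\cap\{r>\rho(z),\ z>z_2\}$. By Lemma \ref{tube} it dominates $v_j^+$ on $z=z_2$ for large $j$. Hence $v_j^+\le v^+$ in $(T\setminus T')\cap\{z\ge2z_2\}$.

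Choose an intermediate tube $T''$ which contains $\overline{T'}$ and $T\cap\supp V'$, with $\overline{T''}\subset T$. On the compact set $\partial T''\cap\{z\le2z_2\}$ we have $\hat v^+<v^+$, so $v_j^+\le v^+$ there for large $j$. Thus the inequality holds on all of $\partial T''$, and by comparison in $T\setminus T''$. This proves \eqref{paste}.

Fix such a $j$ and define
\[
\Omega=\Omega_0\setminus F_j .
\]
Let $\tilde v_\sigma^\pm$ equal $v^\pm_{\sigma,j}$ in the cells and $v_\sigma^\pm$ elsewhere. By \eqref{paste} and the pasting lemma \cite{HKM}, $\tilde v_\sigma^+$ is $p$-superharmonic and $\tilde v^-_\sigma$ is $p$-subharmonic in $\Omega$. These functions are positive in $\Omega$ and have degree $\lambda$. By \eqref{barriers} and the behavior at infinity in the tubes,
\begin{equation}\label{pin}
\frac{\tilde v_\sigma^\pm(x)}{e^{\eta\sigma J(x)}W(x)}\to1\qquad\text{uniformly as }\delta(x)\to0 .
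\end{equation}
In particular they extend continuously to $\overline\Omega$, and $\tilde v_\sigma^-=0$ on $\partial\Omega$. Comparison in the cells gives
\begin{equation}\label{order}
\tilde v^-_\sigma\le\tilde v_\sigma^+,\qquad\tilde v_0^-\le\tilde v^-_{\sigma_0}.
\end{equation}

\subsubsection*{The domain is chord-arc}
The set $\Omega$ is connected and invariant, and its boundary is $C^2$ outside the axis. For small $\delta$ it is given by $\cU(y,s)>0$. Hence the axis lies in $\partial\Omega$, and at any other boundary point $x$ the boundary is uniformly $C^2$ at the scale $|x'|$.

Let $x_i\in\partial\Omega$ and $r_i>0$. A subsequence of the domains $(\Omega-x_i)/r_i$ converges to one of the following:
\begin{enumerate}[label=(\alph*)]
\item a similar copy of $\Omega$, if $|x_i|/r_i$ is bounded;
\item a similar copy of $D\times\R$, if $|x_i|/r_i\to\infty$ and $|x_i'|/r_i$ is bounded;
\item a half-space, if $|x_i'|/r_i\to\infty$.
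\end{enumerate}
Convergence means that compact subsets of the limit, or of its exterior, eventually lie in the rescaled domains, or in their exteriors. Each limit is connected and has the origin on its boundary. All its boundary points are limits of both interior and exterior points. Therefore no sequence of points and radii can violate the corkscrew condition or the Harnack chain condition, and $\Omega$ is an NTA-domain.

The lower bound for $\mathcal H^2(\partial\Omega\cap B(x,r))$ follows from the corkscrew condition and the relative isoperimetric inequality. The upper bound is clear if $r\le|x'|/2$. Otherwise we cover $B(x,r)$, without the axis, by Whitney balls of the complement of the axis. There are at most $C2^i$ such balls of radius about $2^{-i}r$, and each contains boundary area at most $C4^{-i}r^2$. Thus $\Omega$ is a chord-arc domain.

\subsubsection*{The two solutions}
Let $u_{\sigma,R}$ be the $p$-harmonic function in $\Omega\cap B(0,R)$ with boundary values $\tilde v_\sigma^-$. By \eqref{order} it lies between $\tilde v_\sigma^-$ and $\tilde v_\sigma^+$, and so it increases with $R$. The limit $u_\sigma$ is positive and $p$-harmonic in $\Omega$. It vanishes continuously on $\partial\Omega$ by the boundary H\"older estimate.

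Put $u=u_{\sigma_0}$, $v=u_0$ and $b=e^{\eta\sigma_0}$. Then $v\le u$ by \eqref{order}. By \eqref{pin}, as $\delta(x)\to0$ the ratio $u/v$ tends uniformly to $b$ in $\{z>0\}$ and to $1$ in $\{z<0\}$. This gives the limits on the two half-axes.

Finally choose points $x^+,x^-\in\Omega$ in the upper and the lower half-space with $\delta(x^\pm)$ small. The sequences $\Lambda^{-i}x^\pm$ tend to the origin non-tangentially, and $\delta$ is constant along each of them. Hence $u/v$ stays close to $b$ along the first and close to $1$ along the second. \qed

\subsection*{Proof of Corollary \ref{bounded}}
Let $n=3$. By Sard's theorem there is $R$ such that the sphere $|x|=R$ meets $\partial\Omega$ transversally outside the axis. Apply the blow-up argument above to $\Omega\cap B(0,R)$. The only new limits are wedges and copies of $D\times(0,\infty)$, and these are connected. It follows that each component of $\Omega\cap B(0,R)$ is a chord-arc domain. By the Harnack chain condition in $\Omega$, one component $\Omega'$ contains all points of $\Omega$ near the origin. The restrictions of $u$ and $v$ to $\Omega'$ have the required properties at $x_0=0$. For $n>3$ take $\Omega'\times(-1,1)^{n-3}$. \qed

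\end{document}
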